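\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hol}{\mathrm{Hol}}\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\GU}{\mathrm{GU}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\OO}{\mathrm{O}}\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Alt}{\mathrm{A}}\newcommand{\Sym}{\mathrm{S}}
\newcommand{\GG}{\mathrm{G}_2}\newcommand{\M}{\mathrm{M}}
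\newcommand{\J}{\mathrm{J}}\newcommand{\Pa}{\mathsf{P}}
\newcommand{\Na}{\mathsf{N}}\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Hopf-Galois structures of non-abelian simple type]{Hopf-Galois structures and skew braces of non-abelian simple type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all finite non-abelian simple groups $N$ which are the type of a Hopf-Galois structure on some Galois extension with group not isomorphic to $N$. These are exactly the non-abelian simple additive groups of finite skew braces that are neither trivial nor almost trivial. For every $N$ outside an explicit finite list, we also classify the skew braces with additive group $N$ up to isomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N$ be a finite group, with left and right regular representations $\lambda$ and $\rho$. Its \emph{holomorph} is the permutation group
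\[ \Hol(N)=\lambda(N)\rtimes\Aut(N)=\rho(N)\rtimes\Aut(N).\]
A subgroup of $\Hol(N)$ is \emph{regular} if it is sharply transitive on $N$. Following \cite{T1}, we call a pair $(G,N)$ \emph{realizable} if $\Hol(N)$ has a regular subgroup isomorphic to $G$.

Regular subgroups have two well-known interpretations. By \cite{GP,By96}, a Galois extension with group $G$ has a Hopf-Galois structure of type $N$ precisely when $(G,N)$ is realizable. By \cite{GV}, the $\Aut(N)$-conjugacy classes of regular subgroups $G$ correspond to the isomorphism classes of skew braces with additive group $N$, and $G$ is the multiplicative group. Here $\lambda(N)$ and $\rho(N)$ give the \emph{trivial} and \emph{almost trivial} skew braces, and conjugation by the map $x\mapsto x^{-1}$ sends a skew brace to its \emph{opposite} \cite{KT}.

A basic problem is to describe the realizable pairs in which one of the groups is non-abelian simple. For simple $G$, Byott \cite{By04} showed that $N\simeq G$. For simple $N$ there are many more possibilities. Tsang \cite{T1} found the simple groups $N$ for which $G$ can be solvable, and extended this to almost simple $N$ in \cite{T2}. The regular subgroups lying in $\lambda(N)\rho(N)$ correspond to Rota-Baxter operators, which were studied for sporadic groups in \cite{BG} and for alternating groups in \cite{GG}. The problem is also part of the study of regular subgroups of primitive groups, where Liebeck, Praeger and Saxl gave a general reduction \cite{LPS00} and settled the almost simple case \cite{LPS10}. (Further work on this last topic, which we have not seen, is mentioned in the introduction of \cite{GLWX}.)

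In this paper we treat simple $N$ with no hypothesis on $G$. Recall that a factorization $P=AB$ is \emph{exact} if $A\cap B=1$.

\begin{thm}\label{thm1}
For a finite non-abelian simple group $N$, the following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item The pair $(G,N)$ is realizable for some $G\not\simeq N$.
\item Some skew brace with additive group $N$ is neither trivial nor almost trivial.
\item Some almost simple group with socle $N$ has an exact factorization by core-free subgroups.
\item The group $N$ is isomorphic to one of the following:
\begin{enumerate}[$(a)$]
\item $\Alt_n$;
\item $\PSL_n(q)$;
\item $\Sp_{2m}(q)$ with $q$ even and $m\ge3$ odd;
\item $\PSU_3(8)$, $\PSU_4(2)$, $\PSU_4(3)$, $\PSU_4(4)$, $\PSU_4(8)$, $\Sp_4(4)$, $\PSp_6(3)$, $\Sp_8(2)$, $\Omega_8^+(2)$, $\Omega_8^+(4)$, $\M_{11}$, $\M_{12}$, $\M_{22}$, $\M_{23}$, $\M_{24}$, $\J_2$, $\mathrm{HS}$, $\mathrm{He}$.
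\end{enumerate}
\end{enumerate}
\end{thm}

Every other non-abelian simple group is therefore the additive group of exactly two skew braces. For the three infinite families, we determine all of the skew braces.

\begin{thm}\label{thm2}
Let $N$ be one of the groups below. Apart from the trivial and almost trivial ones, the isomorphism classes of skew braces with additive group $N$ fall into pairs of distinct opposite classes. These pairs are in bijection with the following data, and have the stated multiplicative group $G$.
\begin{enumerate}[$(a)$]
\item For $N=\Alt_n$ with $n\ge11$: an integer $1\le k\le5$ and a conjugacy class of subgroups $R\le\Sym_n\times\Sym_k$ acting regularly on the $k$-tuples of distinct points. Here $G$ is an extension $\Alt_{n-k}.R$.
\item For $N=\PSL_n(q)$ with $q^n>59^2$: a conjugacy class of subgroups $R\le\GaL_n(q)$ containing $Z=Z(\SL_n(q))$ and acting regularly on the non-zero vectors. Here $G$ is an extension $(\F_q^{n-1}\rtimes\SL_{n-1}(q)).(R/Z)$.
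\item For $N=\Sp_{2m}(q)$ with $q$ even and $m\ge3$ odd, and with $q\ge16$ if $m=3$: an isomorphism class of near-fields $F$ of order $q^m$. Here $G$ is an extension $\Omega^-_{2m}(q).(F\rtimes F^\times)$.
\end{enumerate}
\end{thm}

The groups $R$ in $(b)$ are also multiplicative groups of near-fields, and finite near-fields were classified by Zassenhaus \cite{Za}. The theorem thus gives exact counts, such as the following.

\begin{cor}\label{count}
Up to isomorphism, exactly six skew braces have additive group $\PSL_2(p)$, for each prime $p>59$. If neither $n$ nor $n-1$ is a prime power, then exactly $2g(n)+2$ skew braces have additive group $\Alt_n$, where $g(n)$ is the number of groups of order $n$.
\end{cor}

We do not list the individual skew braces for the finitely many groups which occur in Theorem \ref{thm1} but not in Theorem \ref{thm2}.

Our starting point is the observation of \cite{T1} that a regular subgroup gives a factorization of an almost simple group. This factorization need not be exact, so the implication (ii)$\Rightarrow$(iii) is not formal. We analyze it by descending through the maximal factorizations with the help of primitive prime divisors, a method taken from \cite{LPS10,LX,LWX}. Many of the resulting cases reduce to a single statement about regular groups on quadrics (Proposition \ref{sphere}). The results that we quote depend on the Classification of Finite Simple Groups. Our own arguments use no computer calculation.

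\section{Preliminaries}

From now on $N$ is non-abelian simple and is identified with its group of inner automorphisms. Then
\[\Hol(N)=\{(a,b)\in\Aut(N)^2: aN=bN\},\quad\text{acting by } x\mapsto axb^{-1}.\]
We have $\lambda(N)=N\times1$ and $\rho(N)=1\times N$, and taking opposites swaps the coordinates. We call a regular subgroup \emph{non-trivial} if it differs from these two. For a regular subgroup $G$, let $A$ and $B$ be its two projections, and put
\[ A_1=\{a:(a,1)\in G\},\quad B_1=\{b:(1,b)\in G\},\quad P=AN=BN.\]
We write $H^\infty$ for the last term of the derived series of $H$, and $n_p$ for the $p$-part of $n$. Part (a) below is from \cite[Proposition 2.1]{T1}.

\begin{prop}\label{basic}
For any regular subgroup $G$, the following hold.
\begin{enumerate}[{\rm(a)}]
\item $P=AB$.
\item $A/A_1\simeq B/B_1$ and $|A||B_1|=|A_1||B|=|N|$.
\item No non-identity element of $A_1$ is $N$-conjugate to an element of $B_1$.
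\item $|A\cap B|=[A\cap N:A_1]=[B\cap N:B_1]$.
\item If $G$ is non-trivial, then neither $A$ nor $B$ contains $N$.
\end{enumerate}
\end{prop}
\begin{proof}
Transitivity gives $N\subseteq AB$, so $P=ANB=AB$. Part (b) is Goursat's lemma together with $|G|=|N|$. Part (c) holds because $A_1\times B_1\le G$ acts freely. Part (d) follows from (b) and $|A\cap B|=|A||B|/|P|$. If $N\le A$, then $A=N$ and $B_1=1$ by (b). So $G$ is the graph of a fixed point free endomorphism of $N$. This cannot be an automorphism \cite{Ro}, and hence $G=N\times1$.
\end{proof}

We shall use part (b) constantly. For instance, if a prime $r$ does not divide $|A|$, then $B_1$ contains all $r$-elements of $B$ and a Sylow $r$-subgroup of $N$. Similarly, a quasisimple subgroup $K\le B$ lies in $B_1$ unless $A$ involves $K/Z(K)$.

\begin{cor}\label{simple}
Let $G$ be non-trivial. If $K\le N$ is a non-abelian simple normal subgroup of $B$ with $C_N(K)=1$, then $K\le B_1$. If $B\cap N$ is simple, then $B_1=B\cap N$ and $A\cap B=1$.
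\end{cor}
\begin{proof}
Otherwise $B_1=1$, so $|A|=|N|$ and $[N:A\cap N]=[P:N]$. But it is well known that every proper subgroup of $N$ has index greater than $|\Out(N)|$; for the groups that we need, see \cite[Table 5.2.A]{KL} and \cite{At}.
\end{proof}

We have two ways to construct regular subgroups. The first is a variant of the constructions in \cite[Section 2]{T1}.

\begin{prop}\label{exact}
If $N\le HJ\le\Aut(N)$ is a group exactly factorized by $H$ and $J$, then $(H\times J)\cap\Hol(N)$ is regular. It is non-trivial if $H$ and $J$ are core-free.
\end{prop}
\begin{proof}
The group $H\times J$ acts regularly on $HJ$ by $x\mapsto axb^{-1}$, and the given subgroup is the stabilizer of the block $N$. The last claim is clear.
\end{proof}

\begin{prop}\label{lift}
Let $\Gamma$ act on a set $\Sigma$, and let $I$ be a transitive normal subgroup with $I/Z(I)=N$. Let bars denote the map $\Gamma\to\Aut(N)$, and assume that it is injective on a point stabilizer $\Gamma_w$. Then
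\[R\longmapsto G(R)=\{(\bar g,\bar h): g\in R,\ h\in\Gamma_w,\ gh^{-1}\in I\}\]
is a bijection from the subgroups $Z(I)\le R\le\Gamma$ which are regular on $\Sigma$ to the regular subgroups of $\Hol(N)$ with $\overline{I_w}\le B_1$ and $B\le\overline{\Gamma_w}$. The group $G(R)$ is an extension $I_w.(R/Z(I))$.
\end{prop}
\begin{proof}
The group $H=\{(g,h)\in\Gamma\times\Gamma_w: gh^{-1}\in I\}$ acts on $I$ by $x\mapsto gxh^{-1}$. The natural map $H\to\Hol(N)$ has kernel $Z(I)\times1$, and its image consists of all pairs with second entry in $\overline{\Gamma_w}$. So the regular subgroups with $B\le\overline{\Gamma_w}$ correspond to the subgroups of $H$ which contain $Z(I)\times1$ and are regular on $I$. The projection $H\to\Gamma$ is onto, with kernel $1\times I_w$. This kernel acts freely on $I$, and $x\mapsto xw$ identifies its set of orbits with $\Sigma$, equivariantly. The claims follow.
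\end{proof}

We need the following consequence of \cite[Theorem 1.1]{LPS10}.

\begin{prop}\label{prim}
If an almost simple primitive group has a regular subgroup, then its socle is $\Sp_6(2)$, $\Sp_6(4)$, or one of the groups in $(a)$, $(b)$, $(d)$ of Theorem $\ref{thm1}$.
\end{prop}

Combining this with Corollary \ref{simple} gives:

\begin{cor}\label{max}
If $G$ is non-trivial and $N$ is not one of the groups in Proposition $\ref{prim}$, then neither $A\cap N$ nor $B\cap N$ is a simple maximal subgroup of $N$.
\end{cor}

\begin{prop}\label{sphere}
Let $(V,Q)$ be a non-degenerate quadratic space over $\F_q$ of dimension $5$ or at least $7$, with $q$ odd if the dimension is odd. Suppose that a group $R$ of semilinear similarities acts regularly on $\Sigma=\{v:Q(v)=c\}$, where $c\ne0$. Then $\PO(V)$ is $\Omega_5(3)$, $\Omega_8^+(2)$ or $\Omega_8^+(4)$.
\end{prop}
\begin{proof}
By Proposition \ref{prim}, it is enough to show that $R$ induces a regular group on the $1$-spaces spanned by $\Sigma$. This is clear for even $q$. For odd $q$ we must show that $-1\in R$. An element $t\in R$ which negates some vector of $\Sigma$ is an involution fixing no vector of $\Sigma$.

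If $t$ were not linear, its fixed vectors would form an $\F_{\sqrt q}$-structure on $V$. On it $Q/c$ would be a non-degenerate $\F_{\sqrt q}$-valued form, and would represent $1$. So $t$ is an isometry. Its fixed space is non-degenerate and misses $\Sigma$, so has dimension at most $1$. Thus $t=-1$ or $t=-s_u$ for a reflection $s_u$. In the second case $R$ does not fix $\langle u\rangle$, since $\Sigma$ meets both $u^\perp$ and its complement. Hence $R$ contains some $s_us_{u'}\ne1$. This element fixes $\langle u,u'\rangle^\perp$ pointwise. That space contains a non-degenerate plane and so meets $\Sigma$, a contradiction.
\end{proof}

We now recall the maximal factorizations of the classical groups. Put $q=p^f$. We write $\Pa_k$ and $\Na_k$ for the stabilizers of a totally singular and of a non-degenerate $k$-space, with the conventions of \cite{LPS90}. In particular, $\Na_1$ in an orthogonal group fixes a non-singular $1$-space. For even $q$, we identify $\Omega_{2m+1}(q)$ with $\Sp_{2m}(q)$ and $\Na_1^\pm$ with $\OO^\pm=\OO^\pm_{2m}(q)$.

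\begin{table}[ht]
\footnotesize
\begin{tabular}{l|l|l}
$S$&$X\cap S$&$Y\cap S$\\ \hline
$\PSL_n(q)$&$\GL_a(q^b).b$, $\Sp_n(q)$&$\Pa_1$; antiflag stabilizer ($n\ge4$ even)\\
$\PSL_3(8)$&$73{:}3$&Borel subgroup\\
$\PSL_5(2)$&$31{:}5$&$\Pa_2$\\ \hline
$\PSU_{2m}(q)$&$\Pa_m$, $\Sp_{2m}(q)$, $\GL_m(q^2).2$&$\Na_1$\\
$\PSU_6(2)$&$\PSU_4(3).2$, $\M_{22}$&$\Na_1$\\
$\PSU_{12}(2)$&$\mathrm{Suz}$&$\Na_1$\\
$\PSU_3(3)$, $\PSU_3(5)$, $\PSU_9(2)$&$\PSL_2(7)$, $\Alt_7$, $\J_3$, respectively&$\Pa_1$\\ \hline
$\PSp_{2m}(q)$&$\Sp_{2a}(q^b).b$&$\Pa_1$\\
$\Sp_{2m}(q)$, $q$ even&$\Sp_{2a}(q^b).b$&$\OO^\pm$\\
&$\Sp_m(q^2).2$ ($q=2,4$)&$\Na_2$\\
&$\Pa_m$, $\Sp_m(q)\wr2$, $\Sp_{2m}(\sqrt q)$, $\OO^+$&$\OO^-$\\
&$\Sz(q)$ ($m=2$)&$\OO^+$\\
&$\GG(q)$ ($m=3$)&$\Pa_1$, $\Na_2$, $\OO^\pm$\\
$\PSp_6(3)$&$\PSL_2(13)$&$\Pa_1$\\
$\Sp_8(2)$&$\Sym_{10}$, $\PSL_2(17)$&$\OO^-$, $\OO^+$, respectively\\ \hline
$\Omega_{2m+1}(q)$, $q$ odd, $m\ge3$&$\Pa_m$, $\PSp_6(q)$ ($m=6$), $\mathrm{F}_4(q)$ ($m=12$)&$\Na_1^-$\\
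&$\GG(q)$ ($m=3$)&$\Pa_1$, $\Na_1^\pm$, $\Na_2^\pm$\\ \hline
$\PO^\ep_{2m}(q)$, $m\ge5$, or $\PO_8^-(q)$&$\GU_m(q)$ ($\ep=(-1)^m$)&$\Pa_1$, $\Na_1$, $\Na_2^+$\\
&$\OO^\ep_m(q^2)$ ($m$ even, $q=2,4$)&$\Na_1$\\
$\PO^+_{2m}(q)$, $m\ge5$&$\Pa_m$, $\GL_m(q).2$&$\Na_1$, $\Na_2^-$\\
&$\Sp_2(q)\otimes\Sp_m(q)$, $\Omega_9(q)$ ($m=8$)&$\Na_1$\\
$\Omega^+_{24}(2)$&$\mathrm{Co}_1$&$\Na_1$\\
$\Omega^-_{10}(2)$&$\Alt_{12}$&$\Pa_1$
\end{tabular}
\medskip
\caption{Subgroups are named by type, and $b$ is prime. Side conditions that we do not need are omitted.}\label{tab}
\end{table}

The next result is \cite[Theorem A]{LPS90}, with the corrections in \cite{GGS} and \cite[Section 2.2]{GLWX}.

\begin{prop}\label{LPS}
Let $S$ be a simple classical group other than $\PSL_2(q)$ with $q\le23$ or $q=29,59$, $\PSL_3(q)$ with $q\le4$, $\PSL_4(2)$, $\PSU_3(8)$, $\PSU_4(2)$, $\PSU_4(3)$, $\Sp_6(2)$, $\Omega_7(3)$, $\Omega_8^+(2)$ and $\PO_8^+(3)$. Suppose that an almost simple group with socle $S$ is the product of core-free maximal subgroups $X$ and $Y$.

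If $S\ne\PO_8^+(q)$, then up to order and automorphisms, $X\cap S$ and $Y\cap S$ are as in Table $\ref{tab}$. If $S=\PO_8^+(q)$, then each of them is an image under $\Aut(S)$ of $\Pa_1$, $\Na_1$, $\Na_2^\pm$, $\Na_3$, $\Omega_8^-(\sqrt q)$, or $\Omega_4^+(16).2^2$ with $q=4$.
\end{prop}

If an almost simple group with socle $S$ is the product of any core-free subgroups $H$ and $J$, we call $H\cap S$ and $J\cap S$ \emph{factors} of $S$. After intersecting everything with $HS\cap JS$, we may assume $HS=JS$ \cite[Lemma 2]{LPS96}. Maximal overgroups of $H$ and $J$ are then core-free, so the two factors lie in a pair of subgroups from Proposition \ref{LPS}. For $\PSU_3(3)$, $\PSU_3(5)$ and $\PSU_9(2)$, one factor is all of $\PSL_2(7)$, $\Alt_7$ or $\J_3$. This holds by order in the first two cases, and because $\J_3$ has no factors \cite[Theorem C]{LPS90} in the third.

\begin{remark}[Descent]\label{descent}
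Let $P=AB$ and $B\le Y\le P$, and let $S$ be a non-abelian simple chief factor of $Y$. Taking images in $\Aut(S)$ gives $\overline Y=\overline{A\cap Y}\cdot\overline B$. We say that $B$ \emph{covers} $S$ if $\overline B\ge S$. If neither $B$ nor $A\cap Y$ covers $S$, then $\overline B\cap S$ is a factor of $S$. The process can be repeated inside a maximal subgroup containing this factor. Usually we know that $A\cap Y$ does not cover $S$ because some prime divisor of $|S|$ does not divide $|A|$.
\end{remark}

For $e\ge3$ and $q^e\ne64$, let $r_e$ be the largest prime modulo which $p$ has order $ef$; it exists by Zsigmondy's theorem. For $q=4$, put $r_3=7$. Then $r_e\equiv1\pmod{ef}$, the prime $r_e$ divides $q^i-1$ exactly when $e\mid i$, and $r_e\nmid|\Out(S)|$. All statements below about which subgroups have order divisible by $r_e$ are read off from these facts and the order formulas.

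\begin{remark}\label{fix}
Suppose that a normal subgroup $B_0$ of $B$ contains an element $x$ of order $r_e$ whose fixed space $C_V(x)$ on the natural module is a plane. Every $B_0$-invariant subspace of dimension $1$ or $2$ lies in $C_V(x)$. The sum of these subspaces is $B$-invariant.
\end{remark}

Finally, we quote two theorems on linear groups.

\begin{prop}\label{linear}
\begin{enumerate}[{\rm(a)}]
\item {\rm(Hering; see \cite[Appendix 1]{Li})} Let $H\le\GL_e(p)$ be transitive on the non-zero vectors, where $e\ge3$ and $p^e\ne2^4,3^4,3^6$. Then $H\le\GaL_1(p^e)$, or $H$ has a normal subgroup $\SL_a(s)$ or $\Sp_a(s)$ with $s^a=p^e$, or $\GG(s)'$ with $s^6=p^e$ even.
\item {\rm(\cite{GW,FLT})} Let $L\ne1$ be a finite perfect linear group in characteristic $2$ with $O_2(L)=1$, in which no non-identity element of odd order fixes a non-zero vector. Then $L$ is $\SL_2(2^a)$, $\Sz(2^b)$, or $\SL_2(2^a)\times\Sz(2^b)$ with $a$ odd and prime to $b$.
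\end{enumerate}
\end{prop}

\section{Proof of Theorem \ref{thm1}}

If a regular subgroup is isomorphic to $N$, then one of its projections is $N$. So (i) and (ii) are equivalent by Proposition \ref{basic}(e). Proposition \ref{exact} gives (iii)$\Rightarrow$(ii).

For (iv)$\Rightarrow$(iii), the groups $\Sym_n$ and $\mathrm{PGL}_n(q)$ are exactly factorized by a point stabilizer and a cyclic regular subgroup. The factorizations in case $(c)$ are due to Burness and Li \cite{BL}, and are recalled in Section \ref{sec4}. For $(d)$, see \cite[Theorem 1.2]{LWX} when $N=\PSU_4(4)$, and \cite[Tables 16.1 and 16.3]{LPS10} otherwise.

It remains to prove (ii)$\Rightarrow$(iv). Let $G$ be a non-trivial regular subgroup, and choose maximal subgroups $X\ge A$ and $Y\ge B$ of $P$. They are core-free, since $AN=BN=P$. We are free to swap $A$ and $B$ and to conjugate by $\Aut(N)$. We suppose that $N$ is not listed in (iv), and reach a contradiction in each of the following cases:
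\begin{enumerate}[(1)]
\item $N$ is sporadic or exceptional of Lie type;
\item $N$ is unitary;
\item $N=\Omega_{2m+1}(q)$ with $q$ odd and $m\ge3$;
\item $N=\PO_8^\pm(q)$;
\item $N=\PO^\ep_{2m}(q)$ with $m\ge5$;
\item $N=\PSp_{2m}(q)$ with $m\ge2$.
\end{enumerate}

\begin{proof}[Proof of $(1)$]
By \cite{Gi}, a sporadic $N$ must be $\mathrm{Ru}$, $\mathrm{Suz}$, $\mathrm{Fi}_{22}$ or $\mathrm{Co}_1$, and one of $A\cap N$ and $B\cap N$ is $\PSL_2(29)$, $\GG(4)$, ${}^2\mathrm{F}_4(2)'$, $\mathrm{Co}_2$ or $\mathrm{Co}_3$. This contradicts Corollary \ref{max}.

For exceptional $N$, by \cite{HLS} as corrected in \cite[Section 2.2]{GLWX}, the pair $(A^\infty,B^\infty)$ is $(\SL_3(q),\SU_3(q))$ or $(\SL_3(q),{}^2\GG(q)')$ in $\GG(q)$, or $(\J_2,\SU_3(4))$ or $(\SU_3(3),\SU_3(4))$ in $\GG(4)$, or $(\Sp_8(q),{}^3\mathrm{D}_4(q))$ in $\mathrm{F}_4(q)$. For $\GG(q)$ one has $q=4$ or $p=3$. As $A$ and $B$ share no non-abelian composition factor, we have $B^\infty\le B_1$. But in no case does $|A^\infty||B^\infty|$ divide $|N|$.
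\end{proof}

\begin{proof}[Proof of $(2)$]
Corollary \ref{max} excludes odd dimension. So $N=\PSU_{2m}(q)$ and $Y$ has type $\Na_1$. The group $X$ does not involve $S=\PSU_{2m-1}(q)$. If $B$ covers $S$, then $\SU_{2m-1}(q)\le B_1$, and Proposition \ref{lift} gives a subgroup of $\Gamma\mathrm{U}_{2m}(q)$ which is regular on the vectors of norm $1$. The norm is a quadratic form of plus type and dimension $4m$ over $\F_q$, so this contradicts Proposition \ref{sphere}.

By descent, $S$ therefore has factors, which leaves $\PSU_{10}(2)$ and $\PSU_4(5)$. In the first case $19\cdot43$ divides $|B|$, but it divides the order of no factor of $\PSU_9(2)$. In the second case $7\nmid|A|$, so $\overline B\cap S=\Alt_7$ and $|B_1|_5=5$. Hence $|A|_5=5^5$, the group $X$ has type $\Pa_2$, and $13$ divides $|A|$. But a subgroup of $\Pa_2$ of order divisible by $13$ meets $O_5(\Pa_2)$ in a group of order $1$ or $5^4$, and its image in the Levi quotient has $5$-part $1$ or $5^2$.
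\end{proof}

\begin{proof}[Proof of $(3)$]
By Propositions \ref{lift} and \ref{sphere}, neither $A_1$ nor $B_1$ contains a vector stabilizer $\Omega^\pm_{2m}(q)$. By Corollary \ref{max}, neither $A$ nor $B$ contains $\GG(q)$ when $m=3$.

Let $N\ne\Omega_7(3)$. No factor of $\PO^-_{2m}(q)$ has order divisible by $r_{2m}r_{2m-2}$. So if $|A|$ is prime to $r_{2m}r_{2m-2}$, then $Y$ has type $\Na_1^-$ and descent gives $\Omega^-_{2m}(q)\le B_1$. This excludes every row except $X\cap N=\GG(q)$. There $A\cap N$ is a factor of $\GG(q)$, so by the list in (1), its order is prime to $r_6r_4$ or to $r_3r_4$. The first case has just been excluded. In the second, $Y$ has type $\Na_1^+$. No factor of $\PSL_4(q)$ has order divisible by $r_3r_4$, so $\Omega_6^+(q)\le B_1$, a contradiction.

For $N=\Omega_7(3)$, of order $2^9\cdot3^9\cdot5\cdot7\cdot13$, we use the lists of maximal subgroups in \cite{At}. A subgroup $\Omega_6^\pm(3)$ of $B$ would lie in $B_1$, since otherwise $|B_1|\le2$ and $A$ is too large. So neither $A$ nor $B$ contains one. Assume that $13$ divides $|A|$. If $A\cap N=\PSL_2(13)$, then Corollary \ref{simple} shows that $B\cap N$ has index $1092$ or $2184$ in $N$, and there is no such subgroup.

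Otherwise $|A|$ is prime to $35$, the group $O_3(A)$ has order $1$, $3^3$ or $3^6$, and $A/O_3(A)$ has $3$-part $1$, $3$ or $3^3$. As $35$ divides $|B_1|$, the group $B_1$ has a composition factor $\Alt_7$, $\Alt_8$, $\Alt_9$, $\Sp_6(2)$ or $\PSL_3(4)$, and $|B_1|_3$ is $3^2$ or $3^4$. Thus $|A|_3=3^7$ and $A\cap N=O_3(\Pa_3){:}13{:}3$. Then $|B_1|_2\ge2^8$, which forces $B_1$ to be the monomial group $2^6{:}\Alt_7$ on an orthonormal basis $e_1,\dots,e_7$. Since $13\nmid|B|$, we have $O_3(\Pa_3)\le A_1$. Now $(e_1-e_2)^\perp$ has plus type, so it contains a totally singular $3$-space through $e_1+e_2+e_3$. The $3$-cycle $(e_1\,e_2\,e_3)$ lies in the unipotent radical of the stabilizer of this space, contrary to Proposition \ref{basic}(c).
\end{proof}

\begin{proof}[Proof of $(4)$]
First let $N=\PO_8^-(q)$. Then $q\in\{2,4\}$, $X\cap N=\SL_2(q^4).2$ and $Y\cap N=\Sp_6(q)$. Since $4f=q^2$, the order of $X$ divides $q^2|\SL_2(q^4)|=|N|/|\GG(q)|$. So $|\GG(q)|$ divides $|B_1|$. By Corollary \ref{max} and the maximal subgroups of $\Sp_6(q)$ \cite{BHR}, we get $B_1=B\cap N=\GG(q)$. Then $A=X$ and $A\cap B=1$, contrary to Proposition \ref{prim}.

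Next let $N=\PO_8^+(3)$, of order $2^{12}\cdot3^{12}\cdot5^2\cdot7\cdot13$. Again we use \cite{At}. By Corollary \ref{max}, neither $A$ nor $B$ contains $\Omega_7(3)$ or $\Omega_8^+(2)$. Assume that $13$ divides $|A|$. If $5\nmid|A|$, then $B_1$ lies in $(\Alt_5\times\Alt_5).2^2$ or $(\Alt_6\times\Alt_6).2^2$. So $3^7\cdot7\cdot13$ divides $|A\cap N|$, which forces $A\ge\Omega_7(3)$. Hence $65$ divides $|A|$, and $A^\infty$ is $\PSL_4(3)$ or $3^6{:}\PSL_4(3)$. Then $|B_1|$ is a multiple of $35$ dividing $2^5\cdot3^6\cdot5\cdot7$. As $N$ has no elements of order $21$ or $35$, the group $B_1$ has a composition factor $\Alt_7$ and $|B_1|_3=9$. So $|A|_3=3^{10}$, which is impossible for either choice of $A^\infty$.

Finally let $N=\PO_8^+(q)$ with $q\ge5$. No subgroup in Proposition \ref{LPS} contains a Sylow $r_4$-subgroup of $N$, so $r_4$ divides both $|A|$ and $|B|$. One of them is also divisible by $r_6$, and that group lies in $\Na_1$ or $\Na_2^-$ up to triality. Neither group contains $\Omega_7(q)$, by Corollary \ref{max}. A factor of $\Omega_7(q)$ of order divisible by $r_4r_6$ lies in $\Na_1^-$, and $\PSU_4(q)$ has no such factor. By descent, one of $A$ and $B$ involves $\PSU_4(q)$, say $B$. A proper subgroup of $\Omega_7(q)$ involving $\PSU_4(q)$ lies in $\Na_1^-$ \cite{BHR}, so we may assume that $B^\infty=\Omega_6^-(q)$ and that $B$ fixes an anisotropic plane.

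Now $r_3$ divides $|A|$ but not $|B|$. In particular $A$ cannot also involve $\PSU_4(q)$. So $B^\infty\le B_1$, and $|A|$ divides $q^6(q^4-1)(q^3-1)$. We apply descent to $A$. A factor of $\Omega_7(q)$ of order divisible by $r_3r_4$ lies in $\Na_1^+$, while $\PSL_4(q)$ and $\PO_8^-(\sqrt q)$ have no such factor. Hence $A$ involves $\PSL_4(q)$ or $\PO_8^-(\sqrt q)$. Neither has order dividing $q^6(q^4-1)(q^3-1)$.
\end{proof}

\begin{proof}[Proof of $(5)$]
When $Y$ has type $\Na_1$, we shall always have a prime which divides $|\Omega_{2m-1}(q)|$ but not $|A|$. Propositions \ref{lift} and \ref{sphere} then show that $B$ does not contain $\Omega_{2m-1}(q)$, so it meets this group in a factor.

\emph{Suppose that $X$ has type $\GU_m(q)$.} Let $j$ and $k$ be the even and the odd member of $\{m-1,m-2\}$. Then $|A|$ is prime to $r_{2j}r_k$. By Table \ref{tab}, a factor of $\Omega_{2m-1}(q)$ of order divisible by $r_{2j}r_k$ lies in $\Na_1^\ep$, and $\PO^\ep_{2m-2}(q)$ has no such factor. With Remark \ref{fix}, the first fact shows that $B$ always fixes a singular $1$-space or a hyperbolic plane. The second then shows that $B_1$ covers $\PO^\ep_{2m-2}(q)$. Hence
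\begin{equation}\label{div}|A|\text{ divides }q^{2m-2}(q^m-\ep)(q^{m-1}+\ep).\end{equation}
Put $r=r_{2m}$ for odd $m$ and $r=r_{2m-2}$ for even $m$. Then $r$ divides $|A|$ but not $|B|$. Also $A$ fixes no anisotropic plane, because it is transitive on singular $1$-spaces or on hyperbolic planes. By descent and Remark \ref{fix}, the group $A$ involves $\PSU_m(q)$, or $\J_3$ with $(m,q)=(9,2)$, or a subgroup of $\M_{22}$ of order divisible by $77$, that is $\M_{22}$ itself, with $(m,q)=(6,2)$. Each of these violates (\ref{div}), the last two at the primes $3$ and $5$.

\emph{Suppose that $X$ has type $\Pa_m$ or $\GL_m(q).2$.} Then $|A|$ is prime to $r_{2m-2}r_{2m-4}$. A factor of $\Omega_{2m-1}(q)$ of order divisible by this product lies in $\Na_1^-$, and $\PO^-_{2m-2}(q)$ has no such factor. So $B^\infty=\Omega^-_{2m-2}(q)\le B_1$. For $(m,q)=(5,2)$, where $r_6$ is undefined, the same conclusion holds because $17\cdot3^3$ divides $|B_1|$. Thus $A$ is transitive on anisotropic planes, and $|A|$ divides $q^{2m-2}(q^m-1)(q^{m-1}-1)$. In particular $A$ does not cover the chief factor $\PSL_m(q)$ of $X$.

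The subgroup $C_{q+1}\times\SL_{m-2}(q)$ of $\SL_m(q)$ fixes an anisotropic plane $U$, namely the graph of a $C_{q+1}$-invariant bilinear form on $\F_q^2$ with anisotropic diagonal. We have $X=AX_U$, and $X_U$ does not cover $\PSL_m(q)$. But $C_{q+1}\times\SL_{m-2}(q)$ fixes no point or hyperplane of $\F_q^m$, contains transvections, and is not symplectic. So Table \ref{tab} gives $(m,q)=(5,2)$, with $A$ inducing a subgroup of $31{:}5$ in $\PSL_5(2)$. Then $|A|_2\le4$ or $|A|_2\in\{2^5,2^{10}\}$. However, there are $2^7\cdot155$ anisotropic planes, so $2^7\le|A|_2\le2^8$.

\emph{Suppose that $X\cap N=\Alt_{12}$.} The singular $1$-spaces correspond to the $4$-subsets of $12$ points, so $A$ is $4$-homogeneous. By Corollary \ref{max} we have $A=\M_{12}$, so $|B_1|=2^{14}\cdot3^3\cdot5\cdot7\cdot17$. No factor of $\Omega_8^-(2)$ has order divisible by $7\cdot17$, so $B_1$ covers $\Omega_8^-(2)$. But the order of this group is divisible by $3^4$.

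\emph{In the remaining rows,} $m\ge6$ is even, $Y$ has type $\Na_1$, the order of $A$ is prime to $r_{2m-2}r_{m-1}$, and $|X\cap N|\le4q^{m(m-1)}$. By Table \ref{tab}, $q$ is even and $B\cap N\le\Sp_{2a}(q^b).b$ with $ab=m-1$ and $b\ge3$. So $|B\cap N|\le bq^{(m-1)(2m+1)/3}$. Now $|N|\le|X||B_1|$ gives $q^{(m^2+m+1)/3}\le16bf$, which is false.
\end{proof}

Case (6) follows from the next two propositions. They also apply to the groups in $(c)$, and will be used again in Section \ref{sec4}. In both, $G$ is non-trivial and $N=\PSp_{2m}(q)$ with $m\ge2$. We exclude $m=2$ with $q\le4$, $m=3$ with $q\in\{2,3,4,8\}$, and $(m,q)=(4,2)$. Let $V$ be the natural module, with form $(\ ,\ )$.

\begin{prop}\label{sp1}
The number $q$ is even and, up to swapping and automorphisms, $B$ contains $\Omega^\ep_{2m}(q)$, where $\ep=-$ if $m=2$.
\end{prop}
\begin{proof}
First let $m=2$, and assume that $r_4$ divides $|B|$. Since $\Sz(q)$ has no factors, Corollary \ref{max} excludes $Y\cap N=\Sz(q)$. So we may assume that $Y^\infty=\Omega_4^-(q)\simeq\PSL_2(q^2)$. If $B\not\ge Y^\infty$, then descent shows that $B$ normalizes a Sylow $r_4$-subgroup. Then $|B_1|$ divides $4(q^2+1)/\gcd(2,q-1)$, so $q^4(q^2-1)^2/4$ divides $|X|$. This holds for no $X$ in Table \ref{tab}. Thus $B\ge Y^\infty$. For odd $q$, this contradicts Propositions \ref{lift} and \ref{sphere} applied to $N=\Omega_5(q)$.

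Now let $m\ge3$, and suppose that neither $A$ nor $B$ contains $\Omega^\pm_{2m}(q)$. The row with $\GG(q)$ is excluded by Corollary \ref{max}, since $\GG(q)$ has no factors for even $q>4$. By Table \ref{tab} and descent in $\OO^-$, neither $|A|$ nor $|B|$ is divisible by $r_{2m}r_{2m-2}$. So we may assume that $r_{2m}$ divides only $|A|$ and $r_{2m-2}$ divides only $|B|$. Fix $x\in B_1$ of order $r_{2m-2}$.

\emph{Step 1: we may take $Y$ of type $\Pa_1$ or $\Na_2$.} Otherwise $Y$ has type $\OO^\ep$, and $B_0=B\cap\Omega^\ep_{2m}(q)$ is a factor containing $x$. By Remark \ref{fix}, we may assume that $B_0$ fixes no subspace of dimension $1$ or $2$. Apply Proposition \ref{LPS}, through $\PSL_4(q)$ and $\PSU_4(q)$ when $m=3$. It shows that $\ep=+$, that $m$ is even, and that $B_0$ lies in $\GU_m(q).2$ or, for $m=4$, in an irreducible $\Sp_6(q)$. On the other hand, either $A\cap N\le\Sp_{2a}(q^b).b$, or $X$ has type $\OO^-$ and $A\cap\Omega^-_{2m}(q)$ lies in $\Omega_m^-(q^2).2$. So $r_{m-1}\nmid|A|$, which excludes $\GU_m(q).2$.

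Thus $m=4$ and $|A|_2\le2fq^8$. If $B_0\ne\Sp_6(q)$, then $B_0$ is a factor of order divisible by $r_3r_6$. So it lies in $\GG(q)$ or $\SL_2(q^3).3$, and $|B_1|_2\le2q^6$. If $B_0=\Sp_6(q)$, then $|B_1|_2\le2q^9$ and $|A|$ divides $q^7(q^8-1)$. So $A\not\ge\Sp_4(q^2)$, and descent with $r_8$ gives $|A|_2\le4fq^4$. In both cases $|A|_2|B_1|_2<q^{16}$, a contradiction.

\emph{Step 2: the structure of $A$.} The group $A$ is transitive on $1$-spaces. For $Y$ of type $\Na_2$, this holds because the incidence matrix of $1$-spaces against hyperbolic planes has full row rank. Indeed, its Gram matrix is $q^{2m-2}I$ plus the adjacency matrix of the non-orthogonality graph, whose eigenvalues are $q^{2m-1}$ and $\pm q^{m-1}$. The normalizer in $\Aut(N)$ of a subgroup of order $r_{2m}$ has order $2mf(q^m+1)$, which is too small for transitivity. So Proposition \ref{linear}(a) shows that, modulo scalars,
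\[A^\infty=\Sp_{2a}(q^b)\text{ with }ab=m,\quad\text{or}\quad A^\infty=\GG(q^b)\text{ with }3b=m,\]
where $b\ge2$ need not be prime. Moreover $A^\infty\le A_1$ and $|A|_p\le(bf)_p|A^\infty|_p$.

Let $S=\PSp_{2m-2}(q)$ be the chief factor of $Y$. If $Y$ fixes $\langle v\rangle$, let $U$ be its unipotent radical, and let $U_0\le U$ be the group of transvections. As $x$ is irreducible on $U/U_0$ over $\F_p$, either $B\cap U\le U_0$ or $B_1\cap U$ maps onto $U/U_0$.

\emph{Step 3: $B$ does not cover $S$.} Otherwise $|A|$ divides $q^{2m-1}(q^{2m}-1)$, so $A^\infty=\PSL_2(q^m)$. Then $|B_1|_p/|S|_p=q^{2m-1}/|A|_p$ lies between $q^{m-1}/(mf)_p$ and $q^{m-1}$. For either type of $Y$, this ratio is at most $q$ or at least $q^{2m-2}$. Hence $q^{m-2}\le(mf)_p$. The only solutions are $(m,q)=(3,3)$ and $(4,2)$, which we excluded. So $H=\overline B\cap S$ is a factor of $S$.

\emph{Step 4: the case that $Y$ has type $\Pa_1$ and $b\ge3$.} The group $A\cap Y$ fixes the totally isotropic space $\F_{q^b}v$. So $B$ is transitive on the totally isotropic $(b-1)$-spaces of $v^\perp/\langle v\rangle$. By Table \ref{tab}, we have $b=m$, the number $q$ is even, and $H\le\OO^-_{2m-2}(q)$. So $q^{m-1}-1$ divides $|A\cap Y|$, which divides $q^m(q-1)mf$. This forces $m=3$ and $q\in\{2,8\}$, which we excluded.

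\emph{Step 5: the case that $Y$ has type $\Na_2$ or $b=2$.} Now $m$ is even and $A$ normalizes $\Sp_m(q^2)$, so $r_{m-1}r_{2m-2}$ divides $|H|$. Hence $H\le\Sp_{2c}(q^e).e$ with $ce=m-1$ and $e\ge3$, or else $m=4$ and $H$ lies in $\GG(q)$ with $q$ even or in $\PSL_2(13)$ with $q=3$. If $A^\infty=\GG(q^2)$, then $m=6$ and $|A|_2|B_1|_2\le2fq^{28}<|N|_2$, so this does not occur.

We claim that $|B\cap N|_p\le q|H|_p$. If not, then $Y$ has type $\Pa_1$, the group $A^\infty$ is $\Sp_m(q^2)$ modulo scalars, and $B_1\cap U$ maps onto $U/U_0$. For odd $q$ this gives $U\le B_1$, yet $U$ contains some $\F_{q^2}$-transvections with center $v$. For even $q$, the elements of $U$ are the maps
\[u_{w,c}:y\mapsto y+(y,v)w+(y,w)v+c(y,v)v\qquad(w\in v^\perp/\langle v\rangle,\ c\in\F_q),\]
and $u_{w,0}u_{w',0}=u_{w+w',(w,w')}$. So $B_1$ contains some $u_{w,c}$ with $w\ne0$ and $c\ne0$. This involution is in the class $c_2$ of \cite{AS}, as are the $\F_{q^2}$-transvections. Either way Proposition \ref{basic}(c) fails, and the claim follows.

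From $|A|_p|B_1|_p=q^{m^2}$ we now get $q^{m^2/2-1}\le(2f)_p|H|_p$. The only solution is $m=q=4$ with $H\le\GG(4)$, and then all the inequalities are equalities. Thus $A=\Sp_4(16).4$ is maximal in $P$, the quotient $A/A_1$ is a $2$-group, and $[B\cap N:B_1]$ is odd. So $A\cap B=1$ by Proposition \ref{basic}(d), contrary to Proposition \ref{prim}.
\end{proof}

Let $q$ be even and let $W$ be a totally isotropic $m$-space. We identify the unipotent radical $U_W$ of its stabilizer with the symmetric bilinear forms on $V/W$, by $e(y,y')=(y,(e-1)y')$. For a quadratic form $Q$ polarizing to $(\ ,\ )$, define $y_Q\in V/W$ by $Q(w)=(w,y_Q)^2$ for $w\in W$. Then
\begin{equation}\label{form}Q(ey)=Q(y)+e(y_Q,y)^2+e(y,y)\qquad(e\in U_W).\end{equation}
Forms of minus type have $y_Q\ne0$, and each non-zero vector arises from $q^m/2$ of them. Recall also that an isometry $g$ of $Q$ lies in $\Omega(Q)$ exactly when $g-1$ has even rank.

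\begin{prop}\label{sp2}
In Proposition $\ref{sp1}$, the integer $m$ is odd and $B_1=\Omega^-_{2m}(q)$. Moreover $A=E\rtimes R$ fixes a totally isotropic $m$-space $W$. Here $R$ is regular on the non-zero vectors of $V/W$, and $E\le A_1$ is a complement to the alternating forms in $U_W$.
\end{prop}
\begin{proof}
Put $K=\Omega^\ep_{2m}(q)$ and $\nu=mf$, so that $\nu\ge5$. By Corollary \ref{simple} we have $K\le B_1$. The group $A$ is transitive on the set $\Delta$ of quadratic forms of type $\ep$, which has size $2^{\nu-1}(2^\nu+\ep)$. It is not regular, by Proposition \ref{prim}. Hence $B_1=K$ and $|A|=2^\nu(2^\nu+\ep)$, and the stabilizers in $A$ have order $2$. An element of $N$ of odd order which fixes a non-zero vector fixes forms of both types. So no non-identity element of odd order in $A_0=A\cap N$ fixes a non-zero vector.

\emph{Step 1: $O_2(A_0)\ne1$.} Otherwise the Fitting subgroup $F$ of $A_0$ is cyclic of odd order. Let $L$ be the product of the components of $A_0$. The group $A_0/C_{A_0}(F)$ permutes the eigenspaces of $F$ freely, so its order divides $2m$. A Sylow $2$-subgroup of $C_{A_0}(F)$ acts faithfully on $L$. Therefore
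\begin{equation}\label{two}2^\nu\le(2\nu)_2\,|\Aut(L)|_2.\end{equation}
In particular $L\ne1$, and the odd part of $|L|$ divides $2^\nu+\ep$. So $\ep=-$, and in the three cases of Proposition \ref{linear}(b), the integer $\nu$ is divisible by $2a$, $4b$ or $4ab$, respectively. Unless $L=\SL_2(2^{\nu/2})$, we get $|\Aut(L)|_2\le2^{\nu/2}$, with strict inequality for $\nu=8$. This contradicts (\ref{two}).

If $L=\SL_2(2^{\nu/2})$, then $F=1$, so $C_A(L)$ embeds in $P/N$. Also $2^{\nu/2}\le(\nu/2)_2|C_A(L)|$. This forces $\nu=8$ and $|C_A(L)|=f=4$. Then $L=\SL_2(16)$ commutes with a field automorphism of order $4$ and so lies in $\GL_4(2)$, which is absurd.

\emph{Step 2: the subgroup $E$.} By Step 1, the group $A$ fixes a non-zero totally isotropic space $W$, namely the radical of $C_V(O_2(A_0))$. By transitivity no form in $\Delta$ vanishes on $W$. So $\ep=-$ and $\dim W=m$, and $A$ is transitive on the non-zero vectors of $V/W$. Put $E=A\cap U_W$. The odd part of $|A|$ is $2^\nu-1$, so by Proposition \ref{linear}(a), either $A/E\le\GaL_1(2^\nu)$ or $A/E$ has a normal subgroup $\SL_2(s)$ with $s=2^{\nu/2}$. In both cases $|E|\ge4$. The subgroup $E_1=E\cap A_1$ has index at most $2$ in $E$, by Proposition \ref{basic}(d). Note also that $A/A_1\simeq B/K$ is cyclic.

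\emph{Step 3: $E$ contains a non-alternating form.} Suppose not. By (\ref{form}), an element $e\in E$ fixes $Q$ exactly when $y_Q$ lies in the radical of $e$, and then $e\in\Omega(Q)$. By Proposition \ref{basic}(c), the non-zero forms in $E_1$ are thus non-degenerate. An additive group of alternating forms with this property has order at most $2^{\nu/2}$, by the Chevalley-Warning theorem applied over $\F_2$ to the Pfaffian.

If some $e\in E\setminus E_1$ were degenerate, the radicals of its conjugates would cover $V/W$. They would meet pairwise trivially, as stabilizers have order $2$. So the coset $E\setminus E_1$ would have more than $2^{\nu/2}$ elements, which is impossible. Hence all non-zero forms in $E$ are non-degenerate, $m$ is even, and $|E|\le2^{\nu/2}$.

It follows that $A/E$ contains $\SL_2(s)$, with $s\ge8$. A non-trivial $\F_2\SL_2(s)$-module has order at least $s^2$, and the Schur multiplier of $\SL_2(s)$ is trivial. So $A^\infty\simeq\SL_2(s)$ centralizes $E$. Take $1\ne z\in E_1$ and any involution $u\in A^\infty$. For $g\in\{u,uz\}$, we have $g\in A_1$, and $g-1$ has even rank $m$. If $(y,gy)\ne0$ for some $y$, then (\ref{form}), applied to the space $(g-1)V$, shows that $g$ lies in a conjugate of $K$. So $(y,uy)=(y,uzy)=0$, and hence $z(uy,y)=0$, for all $y$. Any two $\F_s$-independent vectors of $V/W$ are swapped by some such $u$. Thus $z$ is the zero form, a contradiction.

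\emph{Step 4: conclusion.} Sending $e$ to the functional $y\mapsto\sqrt{e(y,y)}$ gives a non-zero equivariant map $E\to(V/W)^*$. It is onto by irreducibility, and so bijective, since $|A|_2=2^\nu$. Hence $A=E\rtimes R$, where $R$ is regular on the non-zero elements of both $V/W$ and $E$. Also $E=[E,R]\le A_1$. Each $1\ne e\in E$ fixes $|\Delta|/(2^\nu-1)=2^{\nu-1}$ forms in $\Delta$. By (\ref{form}), this means that $e$ is non-degenerate, so $e-1$ has rank $m$. As $e$ lies in no conjugate of $K$, the integer $m$ is odd.
\end{proof}

This deals with (6), and Theorem \ref{thm1} is proved.

\begin{remark}
The exclusion of $\Sp_6(8)$ from Proposition \ref{sp1} is necessary. In $\Sp_6(8).3$, the subgroup $H=\SL_2(512).9$ is transitive on forms of minus type, with stabilizer $513{:}18$, and it meets $\Omega_6^-(8).3$ in $513{:}9$. The latter group is regular on the $4617$ singular $1$-spaces, because the Frobenius map permutes the nine trace zero classes in $\F_{512}^\times/\F_8^\times$ transitively. So $H$ and the stabilizer of a singular $1$-space in $\Omega_6^-(8).3$ give an exact factorization with two insolvable factors. It does not appear in the table of the arXiv version of \cite{LWX}. We use that table only for the existence of an example.
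\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

Let $G$ be a non-trivial regular subgroup, with $X$ and $Y$ as before. In Proposition \ref{lift}, conjugating $G(R)$ by $\overline{\Gamma_w}$ amounts to conjugating $R$ by $\Gamma_w$. Since $\Gamma=\Gamma_wR$, the $\Gamma_w$-class of $R$ is its full conjugacy class.

\begin{proof}[Proof of $(a)$]
By \cite[Theorem D]{LPS90}, after swapping we have $\Alt_{n-k}\le B\le\Sym_{n-k}\times\Sym_k$ with $1\le k\le5$, and $A$ is $k$-homogeneous. If $\Alt_{n-k}\not\le B_1$, then $B_1\le\Alt_k$, so $[\Sym_n:A]\le120$. For $n\ge11$, no transitive subgroup other than $\Alt_n$ and $\Sym_n$ has such a small index. So $\Alt_{n-k}\le B_1$, and Proposition \ref{lift} applies with $\Gamma=\Sym_n\times\Sym_k$ acting on $k$-tuples and $I=\Alt_n$.

The projection $A$ is transitive and $B$ is not, so $G$ is not conjugate to its opposite. The largest orbit of $B$ determines $k$ and $\overline{\Gamma_w}$. This gives the stated bijection.
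\end{proof}

\begin{proof}[Proof of $(b)$]
Put $d=\gcd(n,q-1)$. We may assume that $X$ has type $\GL_a(q^b).b$ or $\Sp_n(q)$, and that $Y\cap N$ fixes a $1$-space $\langle w\rangle$. Let $K=U\rtimes\SL_{n-1}(q)$ be the image in $N$ of the stabilizer of $w$ in $\SL_n(q)$, where $|U|=q^{n-1}$. It is enough to show that $K\le B_1$. Indeed, then $B$ fixes $\langle w\rangle$ and no other non-zero proper subspace, while $A$ is transitive on $1$-spaces, and Proposition \ref{lift} with $\Gamma=\GaL_n(q)$ gives the result.

\emph{Suppose that $n$ is prime.} Then $X$ normalizes a Singer subgroup and $Y$ has type $\Pa_1$, so
\[[Y\cap N:B_1]=|A|(q-1)/(q^n-1)\le nf.\]
For $n\ge3$, every proper subgroup of $K$ has index greater than $q^{n-2}\ge nf$, so $K\le B_1$. For $n=2$, let $C\le\F_q^\times$ be the group induced by $B_1$ on $U=\F_q$. Then $B_1\cap U$ is a vector space over the field generated by $C$. If it were proper, the index above would exceed $|C|\cdot(q-1)/(d|C|)>2f$. So again $K\le B_1$.

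\emph{Suppose that $n$ is composite.} Then $r_{n-1}\nmid|A|$. An element of order $r_{n-1}$ is irreducible on $U$, so $U\le B_1$ or $B\cap U=1$.

Assume first that $B$ covers $\PSL_{n-1}(q)$. If $U\le B_1$, we are done. If not, then $B^\infty\le B_1$ is a complement to $U$ in $K$. Since $H^1(\SL_{n-1}(q),U)=0$ in our range \cite{JP}, it is the stabilizer of a pair $(w,\varphi)\in V\oplus V^*$ with $\varphi(w)=1$. Apply Proposition \ref{lift} to the extension of $\GaL_n(q)$ by a duality, acting on all such pairs. These pairs are the vectors of norm $1$ for a quadratic form of plus type and dimension $2n$, so we contradict Proposition \ref{sphere}.

Assume now that $B$ does not cover $\PSL_{n-1}(q)$. By descent, it gives a factor lying in a subgroup of type $\GL_c(q^e).e$ with $ce=n-1$, or $\Sp_{n-1}(q)$. We have $|X\cap N|\le q^{n(n+1)/2}$ for even $n$ and $|X\cap N|\le3q^{n^2/3}$ for odd $n$. So $|N|\le|X\cap N||B|$ yields
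\[q^{n(n-3)/2-(n-1)^2/e}\le4def\quad(n\text{ even}),\qquad q^{n(n-3)/6-2}\le12df\quad(n\text{ odd}).\]
As $q^n>59^2$, this leaves only $n=4$, with $q\ge8$. Then $|B_1|\le3q^3(q^3-1)/d$, so $|A|\ge q^3(q^2-1)(q^4-1)/3$. This is too large for type $\GL_2(q^2).2$. So $X$ has type $\Sp_4(q)$ and $[X:A]\le6dfq<q^3$, whence $\PSp_4(q)\le A$ by \cite[Table 5.2.A]{KL}. Since $r_4\nmid|B|$, the group $A_1$ contains transvections. Proposition \ref{basic}(c) now gives $B\cap U=1$. But then $|A|_p|B_1|_p\le6fq^4<|N|_p$, a contradiction.
\end{proof}

\begin{proof}[Proof of $(c)$]
Write $V=\F_{q^m}^2$, with the trace of the determinant as its form, and put $\nu=mf$ and $K=\Omega^-_{2m}(q)$. Let $E_0\rtimes\GaL_1(q^m)$ be a Borel subgroup of $\SL_2(q^m).\nu\le\Aut(N)$, and let $W$ be the $\F_{q^m}$-line that it fixes. Then $E_0$ consists of the forms $\mathrm{Tr}(cyy')$ with $c\in\F_{q^m}$.

By \cite{Za}, the multiplicative group of any near-field of order $2^\nu$ is a subgroup $R\le\GaL_1(q^m)$ which is regular on $\F_{q^m}^\times$. Put $A=E_0\rtimes R$. By (\ref{form}), the stabilizer in $A$ of a form $Q$ of minus type is generated by the element of $E_0$ with $c=y_Q^{-2}$, which has odd rank $m$. So $A$ is transitive on these forms. The group $N_{\Aut(N)}(K)/K$ is cyclic of order $2f$. Let $B/K$ be its subgroup of odd order $[AN:N]$. Then $AN=AB$ is exact, and Proposition \ref{exact} gives a regular subgroup $K.A$.

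Conversely, let $G$ be any non-trivial regular subgroup, and apply Propositions \ref{sp1} and \ref{sp2}. Since $A/A_1$ has odd order, we get $B\cap N=K$ and $A\cap B=1$. So $G=(A\times B)\cap\Hol(N)$, and $G$ is determined up to conjugacy by $A=E\rtimes R$. By \cite{Za} and the Schur-Zassenhaus theorem, we may assume that $R\le\GaL_1(q^m)$.

We claim that $E=E_0$. Both are $R$-invariant complements to the alternating forms in $U_W$. If they differ, there is a non-zero $R$-homomorphism from $(V/W)^*$ to the alternating forms. Let $\zeta$ generate $R\cap\F_{q^m}^\times$. Comparing eigenvalues gives $\zeta^{1+q^i}=\zeta^{2^j}$ for some $j$ and some $0<i<m$. Any three residues modulo $\nu$ can be translated into the interval $[0,2\nu/3]$. So the order of $\zeta$ divides a non-zero integer of absolute value less than $2^{1+2\nu/3}$. But this order is at least $(2^\nu-1)/\gcd(\nu,2^\nu-1)$, which is larger, since $\nu\ge5$ and $\nu\ne6$. The claim follows.

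The sharply $2$-transitive group $A$ determines the near-field up to isomorphism. Conversely, an isomorphism between two of the near-fields is an additive map which conjugates one $R$ to the other. It normalizes the subgroup of order $r_m$ in $\F_{q^m}^\times$, so it lies in $\GaL_1(q^m)$ and conjugates one $A$ to the other. Finally, $A$ is solvable and $B$ is not, so $G$ is not conjugate to its opposite.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{count}$]
For $p>59$ there are exactly two near-fields of order $p^2$ \cite{Za}, and both multiplicative groups contain $-1$. This gives the first claim.

For the second, the case $k=1$ of Theorem \ref{thm2}$(a)$ gives one class for each group of order $n$. If $k\ge2$, then $A$ is $k$-homogeneous and its order divides $n(n-1)\cdots(n-k+1)$. So $A$ is either sharply $k$-transitive, or $k$-homogeneous but not $k$-transitive. In both cases $n$ or $n-1$ is a prime power, by the classical results of Jordan and Zassenhaus and by \cite{Ka}.
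\end{proof}

\end{document}
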